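\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Threshold law for parametric oscillation of localized light in 3D nonlinear disordered media}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Starting from the coupled mode equations of a 3D array of randomly detuned Kerr resonators, pumped and leaking at its surface, we prove that the ``modulational instability random laser'' exists and we determine its threshold. All the modes are retained, together with self- and cross-phase modulation, and the disorder has arbitrary strength. Let $\kappa$ be the inverse localization length, $\omega_0$ the pump frequency and $2L$ the sample size. Localized modes start to oscillate at the power $\exp[-\Delta L+o(L)]$, where $\Delta$ is the maximum of $\kappa(E)-\kappa(2\omega_0-E)-2\kappa(\omega_0)$ over their frequencies $E$, provided that $\Delta>0$ and that the optimal idler is not exactly at a mobility edge. If $\Delta\le0$, no exponentially weak pump makes them oscillate. Both cases occur. The threshold is thus fixed by the ratio of the idler and signal lifetimes, whereas the resonant two-mode estimate involves their product. We also obtain the growth rates and the fraction of oscillating modes in closed form.
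\end{abstract}

\maketitle

The localization of light in three dimensions has been thoroughly reexamined in recent years. The long-time tails measured in TiO$_2$ powders were traced back to fluorescence \cite{Sperling}, and localization was found to be absent for point dipoles and for uncorrelated dielectric spheres \cite{Sokolov,Yamilov}. On the other hand, it has been reported in simulations of amorphous networks, metallic aggregates and dense dielectrics \cite{Haberko,Yamilov,Grynko}, and observed with microwaves \cite{Goicoechea}. This renews the interest of a proposal by Conti, Angelani and Ruocco \cite{CAR}. Their simulations indicated that a Kerr medium can feed its own localized modes by four-wave mixing, and so act as a random optical parametric oscillator. They explained this with one signal and one idler mode, exactly matched in frequency, which oscillate when the squared parametric coupling exceeds $1/(\tau_+\tau_-)$, with $\tau_\pm$ the two lifetimes. A large sample, however, has a dense spectrum, its lifetimes span an exponentially wide range, and the pump itself shifts and mixes the modes. Other studies dealt with the instability of diffusive speckles \cite{Spivak,Maynard,Skipetrov}, with bistability and transmission thresholds in one dimension \cite{Shadrivov,Johansson}, with a randomly modulated parametric gain \cite{Folli}, and with random-matrix models of closed condensates \cite{Araya}. The closest is by Gr\'emaud and Wellens \cite{Gremaud}, who found numerically that the instability threshold of weakly localizing nonlinear scatterers obeys the same scaling as the smallest linear decay rate. As far as we know, no many-mode threshold has been derived in the localized regime. Here we derive it for a 3D sample. The result is a theorem on the coupled mode equations; no simulation is involved.

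As in the theory of Ref.~\cite{CAR} we use time-domain coupled modes \cite{Haus}, but we keep all of them. Each of the $N=(2L+1)^3$ sites of the cube $\{-L,\dots,L\}^3$ carries a resonator, for instance a Mie resonance of a sphere, with amplitude $A_x$. We write $|x|=\max_i|x_i|$, and $z_x=L-|x|$ is the depth of $x$. In units of the coupling between neighbors $y\sim x$,
\begin{equation}
\begin{split}
&i\dot A=(H-i\Gamma)A-\chi|A|^2A+\sqrt P\,f\,e^{-i\omega_0t},\\
&(HA)_x=v_xA_x+\sum_{y\sim x}A_y ,
\end{split}
\label{model}
\end{equation}
where products are taken site by site. The loss $\Gamma_x$ and the illumination $f_x$ equal $1$ on the surface and $0$ inside. The detunings $v_x$ have a common density $\rho$, and the Kerr coefficients $\chi_x$ have another. The pump frequency $\omega_0$ is also drawn at random, which expresses that it is not tuned to the sample. All these variables are independent, with bounded densities of compact support.

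The closed linear sample has frequencies $E_n$ and real normalized modes $\psi_n$. We denote by $\nu$ the limiting density of states per site, and call its support the spectrum. To each mode we assign a center $x_n$, drawn with probability $\psi_n(x)^2$, of depth $z_n$. The symbols $C,c$ denote positive constants independent of $L$. A probability is called overwhelming if it differs from one by less than any power of the length scale.

We begin with the linear regime. Let $B_\ell(x)$ be the cube $|y-x|\le\ell$, and $G_B=(E-H_B)^{-1}$ the Green function of a closed region $B$. A site $x$ is $(\ell,k)$-good if $|G_{B_\ell(x)}(x,y)|<e^{-k\ell}$ whenever $|y-x|=\ell$. The inverse localization length $\kappa(E)$ is the supremum of the $k>0$ for which all the sites of $B_\ell(0)$ are good with probability tending to one. If there is no such $k$, then $\kappa(E)=0$. We prove below that $\kappa$ is locally bounded, lower semicontinuous, and continuous where it is positive. A mobility edge is a boundary point of the set $\{\kappa>0\}$.

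We also prove three bounds for the open sample, in terms of $R(E)=(E-H+i\Gamma)^{-1}$ and $U=R(E)f$. For every $\epsilon>0$ and for all $x,y$,
\begin{align}
|R_{xy}|&\le e^{-k(E)|z_x-z_y|+\epsilon L},\label{up}\\
\max_{z_w=0}|R_{xw}|&\ge e^{-\kappa(E)z_x-\epsilon L},\label{low}\\
|U_x|&\ge e^{-\kappa(E)z_x-\epsilon L}.\label{pump}
\end{align}
In (\ref{up}), $k$ is any continuous function with $0\le k\le\kappa$ on a compact set of frequencies, possibly a single point. The bound has overwhelming probability, uniformly in $E$, and it also holds for $\Gamma=0$. Bounds (\ref{low}) and (\ref{pump}) have probability tending to one for almost every $E$. On compact sets where $\kappa>0$, the probability of (\ref{low}) is uniformly overwhelming.

We now switch on the nonlinearity. Let $A=\sqrt P\,u\,e^{-i\omega_0t}$ be the stationary state that continues the linear one. A small perturbation $a\,e^{-i\omega t}+b^*e^{-i(2\omega_0-\omega^*)t}$ obeys
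\begin{equation}
\begin{split}
(\omega-H+i\Gamma+2P\chi|u|^2)\,a&=-P\chi u^2b,\\
(2\omega_0-\omega-H-i\Gamma+2P\chi|u|^2)\,b&=-P\chi u^{*2}a,
\end{split}
\label{lin}
\end{equation}
and grows at the rate $\alpha={\rm Im}\,\omega$. The exchange $(\omega,a,b)\to(2\omega_0-\omega^*,b^*,a^*)$ describes the same perturbation, so we take $\|a\|\ge\|b\|$ and call $a$ the signal. Define
\begin{equation}
\Delta(E)=\kappa(E)-\kappa(2\omega_0-E)-2\kappa(\omega_0).
\label{Delta}
\end{equation}
Our main result is that, for any fixed $p>0$, the following hold with probability tending to one as $L\to\infty$.

(i) For all $P\le e^{-pL}$ the stationary state exists. Every solution of (\ref{lin}) with $\alpha\ge0$ has $\omega$ within $e^{-pL/4}$ of exactly one $E_n$, and independent solutions belong to different $n$. We then say that mode $n$ oscillates.

(ii) Let $P=e^{-pL}$. With $o(N)$ exceptions, mode $n$ oscillates if and only if $\Delta(E_n)z_n>pL$, and its growth rate is then
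\begin{equation}
\alpha_n=P^2e^{-2[\kappa(2\omega_0-E_n)+2\kappa(\omega_0)]z_n+o(L)}.
\label{rate}
\end{equation}
The number of oscillating modes in any frequency interval $I$ satisfies
\begin{equation}
\frac{N_{\rm osc}}{N}=\int_{I\cap\{\Delta>p\}}\Big[1-\frac{p}{\Delta(E)}\Big]^3d\nu(E)+o(1).
\label{fraction}
\end{equation}

(iii) Let $I$ be a compact interval of the spectrum on which $\kappa>0$, and let $\Delta_I=\max_I\Delta$. If $p>\Delta_I$, not a single mode with $E_n\in I$ oscillates at any $P\le e^{-pL}$.

Statements (ii) and (iii) match. Suppose that $\Delta_I>0$ is attained at a frequency whose idler is not a mobility edge. Then $\Delta$ is continuous at that frequency, so (\ref{fraction}) is positive for every $p<\Delta_I$. The lowest power at which a mode in $I$ oscillates is therefore
\begin{equation}
P_{\rm th}=\exp[-\Delta_IL+o(L)].
\label{threshold}
\end{equation}
If instead $\Delta_I\le0$, then $P_{\rm th}\ge e^{-o(L)}$. Above threshold, the oscillating modes at frequency $E$ fill an inner cube, which expands toward the surface as the power is raised. Those on its boundary have the largest rate (\ref{rate}), $\alpha\approx P^{2\kappa/\Delta}$.

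The mechanism is contained in an exact Manley--Rowe balance. Multiply the two lines of (\ref{lin}) by $a^\dagger$ and $b^\dagger$ and add the imaginary parts. With $\|\cdot\|_\partial$ the Euclidean norm over the surface sites,
\begin{equation}
\alpha\,(\|a\|^2-\|b\|^2)=\|b\|_\partial^2-\|a\|_\partial^2 .
\label{balance}
\end{equation}
A signal grows when its idler leaks out faster than it does. This is an instability induced by dissipation, of the kind known in mechanics and in fiber optics \cite{Marsden,Perego}. Both fluxes can be exponentially small, so a perturbative expansion with an additive error cannot decide the sign. The proof must control the two tails separately, to all orders in $P$.

Fix $\epsilon\ll\delta\ll p$ and put $r=e^{-pL/4}$. We write $X\lesssim Y$, or $X=O_*(Y)$, when $|X|\le e^{C\epsilon L}Y$. The first task is to use (\ref{up}) and (\ref{low}) at frequencies that depend on the sample. For mode $n$ set $x=x_n$ and $z=z_n$. Let $\tilde H$ be $H$ with $v_x$ replaced by an independent copy $\tilde v_x$, let $\beta=v_x-\tilde v_x$, and define
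\[
R_+=(E_n-\tilde H+i\Gamma)^{-1},\qquad R_-=R(2\omega_0-E_n).
\]
The spectral averaging formula \cite{SW} states that
\[
\int dv_x\sum_n\psi_n(x)^2F(E_n)=\int F(E)\,dE
\]
for any $F\ge0$ that does not depend on $v_x$. Hence, if an estimate fails at fixed $E$ with probability $\pi(E)$, the mean number of modes for which it fails for $R_+$ is at most $CN\int\pi(E)\,dE$, the range being bounded. The same is true for $R_-$, as is seen by integrating first over $\omega_0$. So an estimate with uniformly overwhelming probability holds for all the modes. One whose probability tends to one for almost every $E$ holds for all but $o(N)$ of them.

In particular, $\|R_\pm\|\lesssim1$ for all the modes. We also have $\psi_n(x_n)^2\gtrsim1$ for all $n$, by the way the centers are drawn. Moreover $|E_n-E_m|\gtrsim1$ for all $n\ne m$, because an interval of length $J$ contains two eigenvalues with probability at most $C(NJ)^2$ \cite{Minami}. Finally, the pairs $(E_n,z_n/L)$ become distributed according to $d\nu(E)\,3(1-s)^2ds$, with $0\le s\le1$. For a polynomial $F$ this is the law of large numbers, since $\sum_n\psi_n(x)^2F(E_n)=F(H)_{xx}$ is a local function of the detunings. It extends to bounded measurable functions because spectral averaging bounds the mean density of the $E_n$.

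The pump solves $u=U-PR(\omega_0)\chi|u|^2u$. If (\ref{up}) holds at $\omega_0$ with rate $k_0$, this map is a contraction near $U$ in the norm $\max_y|u_y|e^{k_0z_y}$. The stationary state thus exists, and
\begin{equation}
|u_y|\lesssim e^{-k_0z_y},\qquad |u_y-U_y|\lesssim Pe^{-k_0z_y}.
\label{u}
\end{equation}
Take a solution of (\ref{lin}) with $\alpha\ge0$ and $\|a\|=1\ge\|b\|$. The first line gives $\alpha+\|a\|_\partial^2\lesssim P\le r^4$, and then $\|(\omega-H)a\|\lesssim r^2$. Since the levels are separated, there is a unique $n$ with $|\omega-E_n|\lesssim r^2$, and $a$ equals $\psi_n$ up to a phase and an error $O_*(r^2)$. Therefore $\|\psi_n\|_\partial\lesssim r^2$.

Conversely, consider any mode with $\|\psi_n\|_\partial\lesssim r^2$, and let $\zeta=\omega-E_n$ lie in the disk $|\zeta|\le r$. With $\delta_x$ the unit vector at $x$, Eqs.~(\ref{lin}) read
\begin{equation}
\begin{split}
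a&=R_+\big[\beta a_x\delta_x-(2P\chi|u|^2+\zeta)a-P\chi u^2b\big],\\
b&=-R_-^*\big[(2P\chi|u|^2-\zeta)b+P\chi u^{*2}a\big],
\end{split}
\label{fixed}
\end{equation}
where the star denotes complex conjugation of the entries. If the source $\beta a_x$ is replaced by $1$, this system is a contraction, and its solution $a(\zeta),b(\zeta)$ is analytic in the disk. The eigenvalues are then the roots of $\beta a_x(\zeta)=1$, and each has a single eigenvector. From $(E_n-\tilde H+i\Gamma)\psi_n=\beta\psi_n(x)\delta_x+i\Gamma\psi_n$ we get
\[
\beta R_+\delta_x=\psi_n/\psi_n(x)+O_*(r^2).
\]
Also $a=R_+\delta_x-\zeta R_+^2\delta_x+O_*(r^2)$. As $R_+$ is symmetric,
\[
\beta a_x(\zeta)-1=-\frac{\zeta}{\beta}\big[\psi_n(x)^{-2}+O_*(r^2)\big]+O_*(r^2).
\]
Since $|\beta|\le C$, the first term dominates on $|\zeta|=r$, and Rouch\'e's theorem gives exactly one root. This proves (i). We note that $|R_+(x,x)|\ge c$, and that at the root $c\le\|a\|\lesssim1$ and $\|b\|\lesssim P$.

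Next we estimate the tails. Let (\ref{up}) hold for $R_+$, $R_-$ and $R(\omega_0)$ with rates $k_+$, $k_-$ and $k_0$, and set $D=k_+-k_--2k_0$. If $D<0$, we lower $k_-$ and $k_0$ until $D=0$, which preserves (\ref{up}). Introduce the weights
\begin{equation}
\begin{split}
w_-(y)&=Pe^{-2k_0z-k_-|z_y-z|},\\
w_+(y)&=e^{-k_+|z_y-z|}+P^{1/2}w_-(y).
\end{split}
\label{weights}
\end{equation}
Because $k_+\ge k_-$, the triangle inequality for depths gives $\sum_{y'}|R_\pm(y,y')|w_\pm(y')\lesssim w_\pm(y)$. Because $k_+-2k_0\ge k_-$, Eq.~(\ref{u}) gives at every site
\[
P|u|^2w_+\lesssim w_-,\qquad P|u|^2w_-\lesssim P^{1/2}w_+ .
\]
In the norms $\max|a|/w_+$ and $\max|b|/w_-$, the coupling from $a$ to $b$ in (\ref{fixed}) is thus $O_*(1)$, and all the other couplings are $O_*(r)$. After $b$ is eliminated, the Neumann series converges in these norms and yields
\begin{equation}
\begin{aligned}
|a-a^0|&\lesssim r\,w_+,& a^0&=R_+\delta_x,\\
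|b-b^0|&\lesssim r\,w_-,& b^0&=-PR_-^*\chi U^{*2}a^0,
\end{aligned}
\label{tails}
\end{equation}
with $|a^0|\lesssim w_+$ and $|b^0|\lesssim w_-$. On the surface, $w_-=h_-$ and $w_+=h_++P^{1/2}h_-$, where
\[
h_+=e^{-k_+z},\qquad h_-=Pe^{-(k_-+2k_0)z},\qquad \frac{h_-}{h_+}=Pe^{Dz}.
\]

Suppose first that $Dz\le(p-\delta)L$, that $k_+=\kappa(E_n)$, and that (\ref{low}) holds for $R_+$. Then $\|a^0\|_\partial\gtrsim h_+$, so (\ref{tails}) gives $\|a\|_\partial\gtrsim h_+$. Meanwhile $\|b\|_\partial\lesssim h_-\le e^{-\delta L}h_+$. By (\ref{balance}), $\alpha<0$ for every $P\le e^{-pL}$.

Suppose instead that $P=e^{-pL}$ and $Dz\ge(p+\delta)L$, that the three rates equal the corresponding values of $\kappa$, and that (\ref{low}) for $R_-$ and (\ref{pump}) hold. Since $\psi_n=\beta\psi_n(x)(E_n-\tilde H)^{-1}\delta_x$, bound (\ref{up}) with $\Gamma=0$ gives $\|\psi_n\|_\partial\lesssim e^{-k_+z}\le r^4$. Hence the root exists. Choose the surface site $y$ that maximizes $|R_-(y,x)|$. None of $y$, $R_\pm$ and $U$ depends on the Kerr coefficients. Thus $b^0_y$ is an affine function of $\chi_x$, with a slope of modulus
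\[
P\,|R_-(y,x)|\,|U_x|^2\,|R_+(x,x)|\gtrsim h_- .
\]
As $\chi_x$ has a bounded density, $|b_y^0|\gtrsim h_-$ with overwhelming probability. Then $h_-\lesssim\|b\|_\partial\lesssim h_-$, while $\|a\|_\partial\lesssim e^{-\delta L}h_-$. Now (\ref{balance}) gives $\alpha>0$ and $h_-^2\lesssim\alpha\lesssim h_-^2$.

The estimates just used hold for all but $o(N)$ modes, and those with $|\Delta(E_n)z_n-pL|<\delta L$ form a fraction $O(\delta)$. Letting $\epsilon$ and $\delta$ tend to zero proves (\ref{rate}). Integrating $3(1-s)^2$ over $s>p/\Delta$ gives (\ref{fraction}), which completes (ii).

For (iii), take $k_+=\kappa$, which is continuous on $I$, and $k_0=\kappa(\omega_0)$. Being lower semicontinuous, $\kappa$ is the increasing limit of continuous functions $k^{(j)}\ge0$; take $k_-=k^{(j)}$. By compactness, the maximum of $k_+-k_--2k_0$ on $I$ decreases to $\Delta_I$ as $j\to\infty$. For large $j$ and small $\delta$ we therefore have $D\le p-\delta$ throughout $I$, for all the $\omega_0$ with $\Delta_I<p$ outside a set of arbitrarily small probability. The required bounds on $R_\pm$ are now uniformly overwhelming. So the first case above applies to every mode in $I$, and (iii) follows.

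It remains to establish the properties of the linear medium. These are auxiliary, and we include the proofs because the error probabilities matter. The tools are one-site averaging \cite{AM}, multiscale analysis \cite{vDK,GK}, and the subadditive method of first-passage percolation \cite{Kingman,Derriennic,Cox}, which has been used for Green functions below the spectrum \cite{Zerner} and on trees \cite{AW}.

Let $G$ be the Green function of a cube, with or without losses, or that of $\mathbb Z^3$ at $E+i\eta$ with $0<\eta\le1$. Put $d(x,y)=-\ln|G_{xy}|$. For $s\ge0$ and bounded $E$, each of the inequalities
\begin{equation}
\begin{split}
&d(x,w)\le d(x,y)+d(y,w)+s,\\
&d(x,y)\ge-s,\qquad d(x,y)\le s\ \ \text{if }x\sim y,
\end{split}
\label{metric}
\end{equation}
fails with probability at most $Ce^{-cs}$. Indeed, $G_{xw}$ is a fractional linear function of $v_y$, with derivative $G_{xy}G_{yw}$. Its logarithmic derivative is a difference of at most two terms $1/(v_y-\sigma)$, with $\sigma$ independent of $v_y$. The first inequality therefore fails with probability at most $8\|\rho\|_\infty e^{-s}$. The second follows from the first with $w=x$, because $G$ is symmetric and $G_{xx}$ has the form $1/(\sigma-v_x)$. These two arguments apply to any region and any $E$.

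For the third, restrict $G$ to the set $S$ made of $x$ and its neighbors. The restriction is the inverse of a matrix of size at most seven. The self-energy in this matrix does not involve the row or column $x$, is independent of the detunings in $S$, and is a sum of boundedly many entries of the Green function of the complement. The second inequality thus bounds the determinant from above. The cofactor that gives $G_{xy}$ is affine in each $v_w$ with $w\in S\setminus\{x,y\}$, and the product of these variables has coefficient $\pm1$. Conditioning on one variable at a time shows that the cofactor has modulus below $e^{-s}$ with probability at most $Ce^{-s/5}$. This proves (\ref{metric}). By summing along a path and using convexity, $d(x,y)/(1+|x-y|)$ has uniformly exponential tails.

If $x$ lies in a smaller cube $B$, and $(w,w')$ runs over the bonds leaving $B$, the resolvent identity gives
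\begin{equation}
\begin{split}
G(x,y)-G_B(x,y)&=\sum G_B(x,w)G(w',y)\\
&=\sum G(x,w')G_B(w,y).
\end{split}
\label{resolvent}
\end{equation}
Here $G_B(x,y)=0$ for $y\notin B$, and the second form requires $y\in B$. Call the minimum of $d(x,y)$ over the surface of $B$ the exit cost. By (\ref{metric}) and (\ref{resolvent}), for a cube of radius $\ell$ the exit costs computed with $G$ and with $G_B$ differ by $O(\sqrt\ell)$, with overwhelming probability. Adding losses on the surface of $B$ also changes the exit cost by $O(\sqrt\ell)$, because $R-G_B=-iG_B\Gamma R=-iR\Gamma G_B$. Since $d(0,\ell e_1)$ has mean at most $C\ell$, where $e_1$ is a lattice unit vector, $\kappa$ is locally bounded.

To prove (\ref{up}), consider a cube of radius at most $\ell^3$. Assume that the Green functions of this cube and of its concentric subcubes have entries bounded by $K=e^{\sqrt\ell}$, which has overwhelming probability. Measure positions from its center, fix $w$, and let $\Phi(t)=\max_{|y|\le t}|G(y,w)|$. Suppose that $t+\ell+2\le|w|$ and that all the sites with $|y|=t+1$ are $(\ell,k)$-good. Applying (\ref{resolvent}) first to $B_t(0)$ and then to $B_\ell(y)$ gives
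\begin{equation}
\Phi(t)\le K^2e^{-k\ell}\,\Phi(t+\ell+2).
\label{descent}
\end{equation}
Without goodness we still have $\Phi(t)\le\Phi(t+\ell+2)$.

Take scales $\ell_{j+1}=2^j\ell_j$ for $j\ge j_0$, and let $\pi_j=\exp[-(3/2)^j]$. Suppose that a block of radius $\ell_j$ contains a site that is not $(\ell_j,k_j)$-good with probability at most $\pi_j$. Cover $B_{2\ell_{j+1}}(0)$ by $C8^j$ blocks. Blocks more than $4\ell_j$ apart are independent. Hence, except with probability $C64^j\pi_j^2$, all the bad sites lie in one cube of radius $C\ell_j$, and they spoil a bounded number of the steps (\ref{descent}). The hypothesis then holds at scale $j+1$ with
\[
k_{j+1}=k_j(1-C2^{-j})-C\ell_j^{-1/2},
\]
because $C64^j\pi_j^2+\ell_{j+1}^Ce^{-c\sqrt{\ell_j}}\le\pi_{j+1}$ when first $j_0$ and then $\ell_{j_0}$ are chosen large. The total loss in $k$ is then as small as we wish.

For $k_{j_0}<\kappa(E)$ the induction starts by the definition of $\kappa$. The starting condition involves a fixed finite volume and strict inequalities. It thus survives small changes of $E$, and small $L^1$ changes of $\rho$ with $\|\rho\|_\infty$ bounded. For any large $M$ choose $\ell_j$ between $M^{1/3}$ and $M^{1/2}$. As $\ln\ell_j=O(j^2)$, with overwhelming probability $B_{2M}(0)$ has no bad site at this scale. Iterating (\ref{descent}) gives goodness at scale $M$, hence lower semicontinuity of $\kappa$. With $M=L$ and a finite covering of the frequencies, it gives (\ref{up}). Where $k(E)\le\epsilon$, the second inequality (\ref{metric}) is enough.

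For the lower bounds we use the infinite lattice, where $G(E+i0)$ exists almost surely for almost every $E$. If $\kappa(E)>0$ it exists as a limit in probability, by (\ref{resolvent}). In that case, with overwhelming probability and locally uniformly in $E$,
\begin{equation}
|G(x,y)-G_{B_M(x)}(x,y)|\le e^{-cM}.
\label{local}
\end{equation}
The bounds (\ref{metric}) pass to the limit. Let $C_1\le C+\ln(1+\|\rho\|_\infty)$ bound the mean excess in the first of them, and let brackets denote averages. By subadditivity the limit
\begin{equation}
\mu(y)=\lim_{m\to\infty}\frac{\langle d(0,my)\rangle}{m}=\inf_m\frac{\langle d(0,my)\rangle+C_1}{m}
\label{mu}
\end{equation}
exists. It defines a seminorm with cubic symmetry, so $\mu(y)\ge\mu(e_1)|y|$. Cut the segment from $0$ to $my$ into pieces of a large fixed length and apply the ergodic theorem. This shows that the positive part of $d(0,my)/m-\mu(y)$ tends to zero in mean. Its average also tends to zero, so $d(0,my)/m\to\mu(y)$ in mean.

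This convergence holds jointly for the finitely many pairs of a grid of spacing $\theta\ell$ in $B_{3\ell}(0)$. Any other site is joined to the grid through successively finer grids. At level $i$ there are at most $C(2^i/\theta)^3$ possible jumps, of length at most $C2^{-i}\theta\ell$. By the exponential tails, the mean of the largest total cost is at most
\[
C\sum_{i\ge0}2^{-i}\theta\ell\ln(2^i/\theta)+O(\ln^2\ell).
\]
Letting $\theta\to0$, we find in probability
\begin{equation}
\max_{x,y\in B_{3\ell}(0)}|d(x,y)-\mu(x-y)|=o(\ell).
\label{shape}
\end{equation}
The exit cost from a cube is therefore $\mu(e_1)$ times the depth, up to $o(\ell)$. This identifies $\kappa=\mu(e_1)$ and proves (\ref{low}) in probability.

For (\ref{pump}), note that $U_x$ is fractional linear in $v_y$, with derivative $R_{xy}U_y$. Thus $|U_x|\ge e^{-\sqrt L}|R_{xy}U_y|$ for all $x,y$, with overwhelming probability. At the surface site $w$ selected by (\ref{low}), the equation for $U$ has source $1$. It forces $|U_y|\ge c$ at $y=w$ or at a neighbor of $w$. By (\ref{metric}), $|R_{xy}|\ge e^{-\sqrt L}|R_{xw}|$, and (\ref{pump}) follows.

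Now let $E$ range over a compact set where $\kappa>0$. By (\ref{local}) and the exponential tails, $\langle d(0,y)\rangle$ is a uniform limit of its finite-volume values, which are continuous in $E$. Then (\ref{mu}) shows that $\kappa$ is upper semicontinuous, hence continuous. By compactness and subadditivity, $\langle d(0,\ell e_1)\rangle\le(\kappa+\epsilon)\ell$ uniformly for large $\ell$. Take $\ell=\lfloor L^{1/4}\rfloor$ and $M=\lfloor L^{1/2}\rfloor$, and go from $x$ straight to the nearest face in steps of length $\ell$. With overwhelming probability each step has a cost of modulus at most $\ell\ln^2L$, and the excesses in (\ref{metric}) add up to $o(L)$. By (\ref{local}), each cost then differs by at most one from its value in the cube of radius $M$ around that step. These local costs, truncated at $\pm2\ell\ln^2L$, split into $O(M/\ell)$ sequences of independent variables. By Hoeffding's inequality, their sum exceeds its mean by $\epsilon L$ with probability at most $CM\exp[-c\epsilon^2L/(M\ln^4L)]$. Comparing exit costs gives the uniform version of (\ref{low}), and the proof is complete.

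Both signs of $\Delta$ do occur. Consider first a binary mixture, with $v_x$ uniform in $[-\lambda,\lambda]$ with probability $1-q$, and uniform in $[7,8]$ with probability $q$. For $q>0$ the spectrum contains $I=[7,8]$. For $q=0$ and $\lambda\le1/2$, the expansion in the coupling gives $|G_B(x,y)|\le2(12/13)^{|x-y|}$ on $I$. Since the induction above is stable under changes of $\rho$, we have $\kappa\ge0.07$ on $I$ for small $q$.

To bound $\kappa$ in the main band, let $\eta=\lambda^{1/10}$ and $|E_0|\le5$. Fourier transform the clean Green function at $E_0+i\eta$ in two directions, with a momentum that leaves a longitudinal frequency in $[-1,1]$. The resulting 1D Green function has modulus at least $c$ at distance $\lceil1/\eta\rceil$. Sites beyond $\eta^{-2}$ contribute negligibly, by the Combes--Thomas bound $|G_{0y}|\le C\eta^{-1}e^{-c\eta|y|}$ \cite{AWbook}. So some $y$ with $|y|\ge1/\eta$ has $|G_{0y}|\ge c\eta^4$. The weak disorder changes $G$ by at most $\lambda/\eta^2=\eta^8$. At fixed $\eta$, the same decay and the exponential tails make $\langle d(0,y)\rangle$ continuous at $q=0$. For small $q$ we thus have $\langle d(0,y)\rangle\le C\ln(1/\eta)$ at $E_0+i\eta$.

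Now $G_{0y}$ is the Stieltjes transform of a finite measure, so $\ln|G_{0y}|$ is at most the Poisson integral of its boundary values. On the real axis, (\ref{mu}) gives $\kappa|y|\le\langle d(0,y)\rangle+C_1$. The Lorentzian average of $\kappa$ around each $E_0$ is therefore at most $C\eta\ln(1/\eta)$, and so is $\int_{-5}^5\kappa\,dE$. For $\omega_0$ uniform in $[2,3]$ the idlers lie in $[-4,-1]$. When $\lambda$ and then $q$ are small, most pump frequencies thus give $\Delta>0.06$ for most of the modes in $I$. By (\ref{fraction}), these samples oscillate already at $P=e^{-0.06L}$.

The opposite happens for strong disorder, with $v_x$ uniform in $[-W/2,W/2]$. The bound $\langle|G_B(x,y)|^{1/2}\rangle\le C(CW^{-1/2})^{|x-y|}$ of Ref.~\cite{AM} gives $\kappa\ge\ln W-C$ at all frequencies. For an upper bound we use the cone argument of Ref.~\cite{LiZhang}. If $y_1\ge0$, the equation for $G_{0y}$ at the site $y+e_1$ provides a nearby site with larger $y_1$, where $|G|$ is reduced by at most the factor $\max|E-v|+5$. Iterating and using (\ref{shape}) gives $\kappa\le\ln(W+11)$ on the spectrum. Hence $\Delta\le-2\ln W+C<0$ for large $W$, and (iii) applies to the whole spectrum. Although the lifetimes are exponentially long, the stationary state is then stable at every exponentially small power.

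We can now compare with Ref.~\cite{CAR}. At depth $z$, write $\kappa_\pm$ and $\kappa_0$ for the values of $\kappa$ at the three frequencies. The lifetimes are $\tau_\pm\approx e^{2\kappa_\pm z}$ and the parametric coupling is $\mathcal G\approx Pe^{-2\kappa_0z}$. The resonant two-mode condition and the condition in (ii) are, to exponential accuracy,
\begin{equation}
\mathcal G^2>\frac1{\tau_+\tau_-}\qquad\text{and}\qquad \mathcal G^2>\frac{\tau_-}{\tau_+},
\end{equation}
respectively. They agree when the idler is not localized, and our result then justifies the exponent of the earlier estimate. Otherwise that estimate is too low in power by the exponentially large factor $\tau_-$. A ratio of lifetimes also appears in the textbook oscillator with two strongly detuned modes \cite{Eckardt}. What is shown here is that it governs the full problem, with its $N^2$ mode pairs, overlapping resonances and Kerr shifts.

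A uniform absorption with an exponentially long time $\tau_a$ is easily included. It lowers every $\alpha$ by $1/\tau_a$ and adds one more small diagonal term to the pump equation. The best depth for a mode of frequency $E$ is then given by $e^{2\kappa_+z}=Q$, where $Q=\min(\tau_a,e^{2\kappa_+L})$. For $\Delta>0$, the onset of (ii) at that frequency becomes
\begin{equation}
P\approx Q^{-\vartheta},\qquad \vartheta=\frac12\Big(1-\frac{\kappa_-+2\kappa_0}{\kappa_+}\Big).
\end{equation}

In conclusion, we have proved that Anderson-localized modes of a 3D Kerr medium can be put into parametric oscillation by an exponentially weak pump, and we have found the exponent, the growth rates and the number of modes involved. A long signal lifetime is not sufficient: the signal must decay in space faster than the idler and two pump fields together. The results concern the onset of oscillation under a continuous pump, for scalar modes with short-range coupling. They do not describe saturation, pulsed excitation or sum-frequency losses, and they do not imply that any particular powder localizes light. At frequencies where $\kappa=0$ we have shown that the fraction of oscillating modes vanishes, but we have not excluded rare exceptions. Within these limits, Eq.~(\ref{threshold}) predicts the threshold exponent from linear attenuation lengths alone, and it could be tested in arrays of nonlinear optical or microwave resonators.

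\end{document}
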